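\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Global rigidity of graphs with high essential connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-complete graph that is globally rigid in $\RR^d$ must be $(d+1)$-connected. Confirming conjectures of Lov\'asz and Yemini and of Connelly, Jord\'an, and Whiteley, Vill\'anyi proved that $d(d+1)$-connectivity is sufficient. We study graphs whose connectivity is low, but whose small vertex-cuts only cut off isolated vertices. Gu, Meng, Rolek, Wang, and Yu found the essential connectivity that forces a $3$-connected graph to be globally rigid in the plane. We solve the corresponding problem in every dimension $d\ge3$: for $t=d(d+1)^2/2$, every $(d+1)$-connected, essentially $t$-connected graph with vertex cover number at least $t+2$ is globally rigid in $\RR^d$. The value of $t$ is best possible, and the vertex cover condition cannot be omitted in general. For $k$-connected graphs with $d+1\le k\le(4d-2)/3$, we show that the exact threshold is $\lceil\frac{k}{k-d}\binom{d+1}{2}\rceil$.
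\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. For background on rigidity we refer to \cite{Whiteley}. A \emph{framework} in $\RR^d$ is a pair $(G,p)$, where $G$ is a graph and $p:V(G)\to\RR^d$. It is \emph{generic} if the coordinates of its points are algebraically independent over $\mathbb Q$. It is \emph{globally rigid} if every map $q:V(G)\to\RR^d$ with
\[
 \|q(u)-q(v)\|=\|p(u)-p(v)\|\qquad\text{for every }uv\in E(G)
\]
is obtained from $p$ by an isometry of $\RR^d$. It is \emph{rigid} if this holds for all such $q$ close enough to $p$. For generic frameworks both properties depend only on $G$ and $d$ \cite{AR,Connelly,GHT}, so one speaks of rigid and globally rigid graphs in $\RR^d$.

Hendrickson \cite{Hendrickson} observed that a globally rigid graph in $\RR^d$ with at least $d+2$ vertices is $(d+1)$-connected. In the other direction, Lov\'asz and Yemini \cite{LY} proved that $6$-connected graphs are rigid in the plane, and Jackson and Jord\'an \cite{JJ} proved that they are globally rigid. The extensions to higher dimensions were conjectured in \cite{LY} and \cite{CJW}, and both were established by Vill\'anyi.

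\begin{theorem}[Vill\'anyi \cite{Villanyi}]\label{thm:villanyi}
Every $d(d+1)$-connected graph is globally rigid in $\RR^d$.
\end{theorem}

For $d\ge2$ the bound is tight, as there are arbitrarily large non-rigid graphs that are $(d(d+1)-1)$-regular and $(d(d+1)-1)$-connected \cite{LY}. However, Theorem~\ref{thm:villanyi} does not apply to a graph with even one vertex of small degree. Essential connectivity is designed for such graphs. Following Lai, Shao, Wu, and Zhou \cite{LSWZ}, we call a graph $G$ on more than $t$ vertices \emph{essentially $t$-connected} if, for every set $S$ of fewer than $t$ vertices, at most one component of $G-S$ contains an edge.

Gu, Meng, Rolek, Wang, and Yu \cite{GMRWY} asked what makes a graph globally rigid in the plane when its connectivity is below the Lov\'asz--Yemini bound. They gave the following answer, in which both essential connectivities are optimal. An earlier result, for a different notion of essential connectivity, is due to Jackson, Servatius, and Servatius \cite{JSS}.

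\begin{theorem}[Gu--Meng--Rolek--Wang--Yu \cite{GMRWY}]\label{thm:plane}
Every $3$-connected essentially $9$-connected graph, and every $4$-connected essentially $6$-connected graph, is globally rigid in $\RR^2$.
\end{theorem}

Their proof uses the combinatorial characterizations of rigidity and global rigidity in the plane. This leaves the question for $d\ge3$: does high essential connectivity turn Hendrickson's necessary condition into a sufficient one, and if so, how high must it be?

Our first main result answers this question in every dimension. Let $\tau(G)$ denote the minimum size of a vertex cover of $G$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $t=d(d+1)^2/2$. Every $(d+1)$-connected, essentially $t$-connected graph $G$ with $\tau(G)\ge t+2$ is globally rigid in $\RR^d$. On the other hand, there are $(d+1)$-connected, essentially $(t-1)$-connected graphs with arbitrarily large vertex cover number that are not rigid in $\RR^d$.
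\end{theorem}

Thus the threshold in $\RR^3$ is $24$. For $d=2$ the formula gives the value $9$ of Theorem~\ref{thm:plane}.

The condition on $\tau(G)$ holds as soon as $G$ has a matching with $t+2$ edges. It excludes degenerate graphs in which few vertices meet all edges, and it cannot be dropped in general. Indeed, let $d\ge5$ be odd and $s=(d+1)/2$. Replace four vertices of a $5$-cycle by independent sets of size $s$, the fifth by an independent set of any size at least $s$, and the edges by complete bipartite graphs. The resulting graph is $(d+1)$-connected. It has no induced matching of size two, so it is essentially $t$-connected for every $t$ below its order. Two consecutive classes of size $s$ that are not joined to the fifth class contain $2s$ vertices and meet only $3s^2<2sd$ edges. Hence the graph is not rigid in $\RR^d$, by Lemma~\ref{lem:basic}(i) below.

Our second result describes how the threshold falls as the connectivity grows. Let $f(d,k)$ be the least integer $t$ such that every $k$-connected, essentially $t$-connected graph $G$ with $\tau(G)\ge t+2$ is globally rigid in $\RR^d$. Put
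\[
 t(d,k)=\left\lceil\frac{k}{k-d}\binom{d+1}{2}\right\rceil .
\]

\begin{theorem}\label{thm:threshold}
Let $d\ge3$ and $d+1\le k<d(d+1)$. Then
\[
 \max\{t(d,k),\,d(d+1)\}\le f(d,k)\le\max\{t(d,k),\,2d(d+2)\}.
\]
In particular, $f(d,k)=t(d,k)$ whenever $k\le(4d-2)/3$.
\end{theorem}

The upper bounds in Theorems \ref{thm:main} and \ref{thm:threshold} are instances of a single statement.

\begin{theorem}[Sufficiency Theorem]\label{thm:suff}
Let $d\ge3$, $k\ge d+1$ and $t\ge t(d,k)$, and assume that $t\ge2d(d+2)$ or $(d,t)=(3,24)$. A graph $G$ is globally rigid in $\RR^d$ if
\begin{enumerate}[(i)]
 \item $G$ is $k$-connected and essentially $t$-connected, and
 \item $\tau(G)\ge t+2$.
\end{enumerate}
\end{theorem}

The proof builds on Vill\'anyi's method \cite{Villanyi} of bounding the rank of the rigidity matroid along a random vertex ordering; see \cite{JLV,JJV} for other developments of it. We combine it with a degree-sum bound for adjacent vertices and with discharging. These two tools are used for essential connectivity in \cite{GMRWY}, and for essential edge-connectivity in \cite{LiLi}.

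Two difficulties have to be overcome. First, adding an edge may destroy essential connectivity. We therefore work with two graphs, one carrying the rigidity information and the other carrying the connectivity. Second, a uniformly random ordering loses too much at vertices of small degree. We order only the other vertices at random, and insert each vertex of small degree at the first moment when it is certain to raise the rank by $d+1$. Its surplus is then discharged to its neighbors.

Section~\ref{sec:prelim} contains the tools and the extremal construction, and deduces Theorems \ref{thm:main} and \ref{thm:threshold} from Theorem~\ref{thm:suff}. The latter is proved in Section~\ref{sec:proof}. Section~\ref{sec:remarks} discusses the values of $k$ for which the exact threshold remains open.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge3$ and put
\[
 C=\binom{d+1}{2}.
\]
Rigidity always refers to $\RR^d$. We write $N_G(v)$ for the set of neighbors of a vertex $v$, and $N_G(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$. A component is \emph{trivial} if it is a single vertex. For a real number $x$, let $x^+=\max\{x,0\}$. The indicator of an event $\mathcal A$ is $\one_{\mathcal A}$.

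Let $r(G)$ be the rank of $E(G)$ in the generic $d$-dimensional rigidity matroid. The graph $G$ is \emph{$\mathcal R_d$-independent} if $r(G)=|E(G)|$. Two vertices $x,y$ are \emph{linked} in $G$ if $r(G+xy)=r(G)$.

\subsection{Some basic tools}

\begin{lemma}[see \cite{Whiteley}]\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
 \item If $G$ has $n\ge d+1$ vertices, then $r(G)\le dn-C$, with equality if and only if $G$ is rigid.
 \item The union of two complete graphs with at least $d$ common vertices is rigid.
 \item $\mathcal R_d$-independence is preserved by adding a new vertex of degree at most $d$. It is also preserved by deleting an edge $xy$ and adding a new vertex of degree $d+1$ adjacent to $x$ and $y$.
\end{enumerate}
\end{lemma}

The next lemma combines two results on weakly globally linked pairs. They are also stated in \cite[Section~2.2]{Villanyi}.

\begin{lemma}[Jord\'an--Vill\'anyi \cite{JV}]\label{lem:path}
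Let $U\subseteq V(G)$, and let $x,y\in U$ be nonadjacent vertices that are linked in $G[U]$. Suppose that $G$ has an $x$--$y$ path with no internal vertex in $U$. If $G+xy$ is globally rigid, then so is $G$.
\end{lemma}

\begin{lemma}[Vill\'anyi {\cite[Section~2.3]{Villanyi}}]\label{lem:sets}
Let $3\le j\le n$. Let $\mathcal F$ be a family of proper subsets of an $n$-set, any two of which share at most $j-3$ elements. Then a uniformly random $j$-subset lies in a member of $\mathcal F$ with probability at most $(n-j)/n$.
\end{lemma}

Call a graph $F$ \emph{saturated} if it is $(d+1)$-connected and not globally rigid, but $F+xy$ is globally rigid for every nonadjacent pair $x,y$. For $J\subseteq V(F)$ define
\[
 \rho(J)=\begin{cases}
 \min\{|J|,d\}&\text{if $J$ is a clique of $F$},\\
 \min\{|J|,d+1\}&\text{otherwise}.
 \end{cases}
\]
Note that $\rho$ is monotone under inclusion. The following facts come from the proof of Theorem~\ref{thm:villanyi} in \cite{Villanyi}. We include the arguments because we need them for $(d+1)$-connected graphs.

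\begin{lemma}\label{lem:saturated}
Let $F$ be a saturated graph.
\begin{enumerate}[(i)]
 \item If two cliques of $F$ share at least $d$ vertices, then their union is a clique.
 \item Let $R\subseteq V(F)$ be linearly ordered, with $|R|\ge d+1$. For $v\in R$, let $J(v)$ be the set of neighbors of $v$ in $R$ that precede $v$. Then $\sum_{v\in R}\rho(J(v))\le d|R|-C$.
 \item Let $A$ be a set of $h$ neighbors of a vertex $v$, and let $J$ be the set of vertices preceding $v$ in a uniformly random ordering of $A\cup\{v\}$. Then $\EE(d-|J|)^+\le C/(h+1)$. If $A$ is not a clique and $h\ge2C$, then $\EE\rho(J)\ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, two vertices are adjacent in $F$ whenever they are linked in some $F[U]$ and joined by a path with no internal vertex in $U$.

(i) Let $A,B$ be the cliques. We may assume that neither contains the other. Suppose first that $|A\cap B|\ge d+1$, and pick $v\in A\cap B$. Then $(A\cup B)\setminus\{v\}$ induces a rigid graph, and all its vertices are adjacent to $v$. Hence $A\cup B$ is a clique.

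Now let $|A\cap B|=d$. The graph $F-(A\cap B)$ is connected. Take a shortest path in it from $A\setminus B$ to $B\setminus A$, with ends $x\in A$ and $y\in B$. Since $F[A\cup B]$ is rigid, $x$ and $y$ are adjacent. The first case, applied to $A$ and $(A\cap B)\cup\{x,y\}$, shows that $A\cup\{y\}$ is a clique. Apply it once more to $A\cup\{y\}$ and $B$.

(ii) Let $U$ be the set of vertices preceding $v$. If $x,y\in J(v)$ are nonadjacent, then the path $xvy$ shows that they are not linked in $F[U]$. Lemma~\ref{lem:basic}(iii) therefore gives $r(F[U\cup\{v\}])\ge r(F[U])+\rho(J(v))$. Sum over $v$ and use Lemma~\ref{lem:basic}(i).

(iii) The size of $J$ is uniform on $\{0,\ldots,h\}$, which gives the first assertion. Suppose that $A$ is not a clique. By (i), two maximal cliques of $F[A]$ share at most $d-2$ vertices. By Lemma~\ref{lem:sets}, given $|J|=j\ge d+1$, the set $J$ is not a clique with probability at least $j/h$. For $h\ge2C$ we obtain
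\[
 \EE\rho(J)\ge d-\frac{C}{h+1}+\sum_{j=d+1}^{h}\frac{j}{h(h+1)}=d+\frac12-\frac Ch\ge d.\qedhere
\]
\end{proof}

Our lower bound is a variant of the construction of Lov\'asz and Yemini \cite{LY}, in which cliques are joined by vertices of degree $k$ instead of by edges. Examples for the plane were given in \cite{GMRWY}.

\begin{proposition}\label{prop:example}
Let $d+1\le k\le t<Ck/(k-d)$. There are $k$-connected, essentially $t$-connected graphs with arbitrarily large vertex cover number that are not rigid.
\end{proposition}

\begin{proof}
Let $n$ be a large multiple of $k$. Choose a $k$-periodic sequence $(\mu_i)_{i\in\mathbb Z_n}$, with values in $\{\lfloor t/k\rfloor,\lceil t/k\rceil\}$, in which any $k$ consecutive terms sum to $t$. Let $\mathcal H$ be the hypergraph on $\mathbb Z_n$ with $\mu_i$ copies of $\{i,\ldots,i+k-1\}$ for each $i$. It is $t$-regular and has $nt/k$ hyperedges.

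We check that $\mathcal H$ is $t$-edge-connected. Every partition of $\mathbb Z_n$ into two nonempty parts splits at least two pairs of the form $\{a,a+1\}$. The hyperedges containing one such pair correspond to a run of $k-1$ consecutive indices, and there are at least $t-\lceil t/k\rceil\ge t/2$ of them. The two runs are either disjoint or together contain $k$ consecutive indices. In both cases at least $t$ hyperedges cross the partition.

Construct $G$ as follows. For each $a\in\mathbb Z_n$ take a copy of $K_t$, whose vertices are the pairs $(a,e)$ with $a\in e\in E(\mathcal H)$. For each hyperedge $e$ add a vertex $u_e$ adjacent to the $k$ vertices $(a,e)$. Clearly $\tau(G)\ge n$.

Let $S\subseteq V(G)$ with $|S|<t$. Fewer than $t$ hyperedges $e$ have $u_e$ or some $(a,e)$ in $S$. Hence all remaining vertices of the copies of $K_t$ lie in one component of $G-S$. Any other component is a single vertex $u_e$ whose $k$ neighbors all lie in $S$. Thus $G$ is $k$-connected and essentially $t$-connected.

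Finally, $|V(G)|=nt+nt/k$ and $r(G)\le n(dt-C)+nt$. Therefore
\[
 d|V(G)|-r(G)\ge n\left(C-\frac{t(k-d)}{k}\right).
\]
This exceeds $C$ for large $n$, so $G$ is not rigid.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold} from the Sufficiency Theorem}

We use the equivalence
\begin{equation}\label{eq:range}
 \frac{Ck}{k-d}\ge2d(d+2)\quad\Longleftrightarrow\quad k(3d+7)\le4d(d+2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=d+1$, so that $t=t(d,k)$. If $d=3$, then $t=24$. If $d\ge4$, then $(d+1)(3d+7)\le4d(d+2)$, and \eqref{eq:range} gives $t\ge2d(d+2)$. In both cases Theorem~\ref{thm:suff} applies. The second assertion is Proposition~\ref{prop:example} with $t-1$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The upper bound follows from Theorem~\ref{thm:suff}. If $k\le2d$, then $t(d,k)\ge d(d+1)>k$, and Proposition~\ref{prop:example} with $t=t(d,k)-1$ gives the lower bound. If $k>2d$, then $t(d,k)\le d(d+1)$, and the lower bound follows from the graphs of Lov\'asz and Yemini mentioned after Theorem~\ref{thm:villanyi}. The last assertion follows from \eqref{eq:range}, since $(4d-2)(3d+7)\le12d(d+2)$.
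\end{proof}

\section{Proof of the Sufficiency Theorem}\label{sec:proof}

Let $d,k,t$ and $G$ be as in Theorem~\ref{thm:suff}. Then $t\ge4C+2d$ or $(d,t)=(3,24)$, and in both cases
\begin{equation}\label{eq:t}
 t\ge4C\qquad\text{and}\qquad\frac Ct\le\frac{k-d}{k}.
\end{equation}
Suppose that $G$ is not globally rigid. Add edges to $G$, as long as it stays not globally rigid, to obtain a saturated graph $F$. From now on, the words \emph{clique}, \emph{adjacent} and \emph{neighbor} refer to $F$ unless another graph is named.

We first find a vertex set $R$ on which a degree-sum condition holds. We then order $R$ at random and show by discharging that $\EE\sum_{v\in R}\rho(J(v))\ge d|R|$. This will contradict Lemma~\ref{lem:saturated}(ii).

Call $R\subseteq V(G)$ \emph{admissible} if $N_G(Z)$ is a clique for every component $Z$ of $G-R$. The set $V(G)$ is admissible and is not a clique. Let $R$ be a smallest admissible set that is not a clique. Let $T$ be the graph on $R$ in which $xy$ is an edge if $G$ has an $x$--$y$ path with no internal vertex in $R$. By admissibility, $G[R]\subseteq T\subseteq F[R]$.

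\begin{claim}\label{cl:simplicial}
For every $v\in R$, the set $N_T(v)$ has at least $k$ vertices and is not a clique.
\end{claim}

\begin{claimproof}
If $N_T(v)\ne R\setminus\{v\}$, then $N_T(v)$ is a vertex-cut of $G$, so it has at least $k$ vertices. Such a vertex $v$ exists because $R$ is not a clique. Thus $|R|\ge k+2$, and the degree bound holds for all vertices.

Suppose that $N_T(v)$ is a clique. Then $R\setminus\{v\}$ is admissible, so it is a clique by the choice of $R$. It shares at least $k$ vertices with the clique $N_T(v)\cup\{v\}$. By Lemma~\ref{lem:saturated}(i), $R$ is a clique, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:ore}
For every edge $xy$ of $T$, we have $|N_T(x)\cup N_T(y)|\ge t+2$.
\end{claim}

\begin{claimproof}
We first show that $|N_G(Z)|\ge t$ for every nontrivial component $Z$ of $G-R$. Otherwise all other components of $G-N_G(Z)$ are trivial. Since $R$ is not a clique, there is a vertex $v\in R\setminus N_G(Z)$. Then $N_G(v)\subseteq N_G(Z)$, so $N_T(v)=N_G(v)$ is a clique. This contradicts Claim~\ref{cl:simplicial}.

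Put $U=N_T(x)\cup N_T(y)$ and $S=U\setminus\{x,y\}$, and suppose that $|U|\le t+1$. Then $|S|<t$. One component of $G-S$ consists of $x$, $y$ and some components of $G-R$. All other components of $G-S$ are therefore trivial. Since $\tau(G)\ge t+2$, the graph $G-U$ has an edge. Hence there is a nontrivial component $Z$ of $G-R$ with $N_G(Z)\subseteq U$.

The clique $K=N_G(Z)$ has at least $t$ vertices, so it misses at most one vertex of $U$. Every $v\in R\setminus U$ has all its $G$-neighbors in $S$, and thus at least $d$ of them in $K$. By Lemma~\ref{lem:saturated}(i), each $K\cup\{v\}$ is a clique, and then so is $K\cup(R\setminus U)$. At most one vertex of $R$ lies outside this clique, and such a vertex has at least $k$ neighbors in it. By Lemma~\ref{lem:saturated}(i) again, $R$ is a clique, a contradiction.
\end{claimproof}

Choose a maximal set $L\subseteq R$ such that $L$ is independent in $T$ and every vertex of $L$ has at most $2C-1$ neighbors in $H=R\setminus L$. For $u\in L$ and $v\in H$, put
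\[
 \kappa(u)=|N_T(u)|,\qquad L(v)=N_T(v)\cap L,\qquad Q(v)=(N_F(v)\cap H)\cup\{v\}.
\]
We record three properties.
\begin{enumerate}[(L1)]
 \item For $u\in L$, we have $N_T(u)\subseteq H$ and $k\le\kappa(u)\le2C-1$.
 \item If $v\in H$ has at most $2C-1$ neighbors in $H$, then $L(v)\ne\varnothing$.
 \item If $K\subseteq H$ is a clique with $|K|\ge2C$, then each $u\in L$ has at most $d-1$ neighbors in $K$.
\end{enumerate}
Here (L1) follows from Claim~\ref{cl:simplicial}, and (L2) from the maximality of $L$. If (L3) failed, then $u$ would be adjacent to all of $K$ by Lemma~\ref{lem:saturated}(i).

Call $x\in H$ \emph{exceptional} if $Q(x)$ is a clique with $2C<|Q(x)|<t$, and $L(x)$ consists of a single vertex $u$, with $\kappa(u)<2d$. Let $X$ be the set of exceptional vertices.

\begin{claim}\label{cl:exceptional}
For every $x\in X$, we have $|Q(x)\setminus X|\ge t+2-2d$.
\end{claim}

\begin{claimproof}
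Let $y\in Q(x)\cap X$ with $y\ne x$. Both $Q(x)$ and $Q(y)$ are cliques containing $x$ and $y$, so they are equal. Hence $|N_T(x)\cup N_T(y)|\le|Q(x)|+2\le t+1$, and $xy\notin E(T)$ by Claim~\ref{cl:ore}.

Write $L(x)=\{u\}$. We have shown that $N_T(x)\setminus\{u\}\subseteq Q(x)\setminus X$. Claim~\ref{cl:ore}, applied to $xu$, gives $|N_T(x)|-1\ge t+1-\kappa(u)\ge t+2-2d$.
\end{claimproof}

We now define a random ordering of $R$ in three steps.
\begin{enumerate}[(1)]
 \item Order $H$ uniformly at random.
 \item For $u\in L$, take the shortest initial segment of $N_T(u)$ that has at least $d+1$ vertices and is not a clique. It exists by Claim~\ref{cl:simplicial}. Its last vertex is the \emph{pivot} of $u$. Insert $u$ after its pivot and before the next vertex of $H$.
 \item For each $x\in X$, with $L(x)=\{u\}$, do the following. If $x$ precedes $u$, move $x$ to the position immediately before $u$. Otherwise move $x$ to the end.
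\end{enumerate}
Ties are broken by any fixed rule. Step (3) does not change the relative order of $R\setminus X$. Nor does it change the relative order of a vertex of $L$ and any of its $T$-neighbors. For $u\in L$ and $v\in N_T(u)$, let $\mathcal B_{uv}$ be the event that $u$ precedes $v$. Equivalently, $v$ comes after the pivot of $u$ in step (1).

Give each $v\in R$ the initial charge $\rho(J(v))$, where $J(v)$ is its set of earlier neighbors in the final ordering. Every $u\in L$ has initial charge $d+1$. With $\kappa=\kappa(u)$, put
\[
 \gamma=\gamma(u)=\begin{cases}
 1&\text{if }\kappa\le2d,\\[2pt]
 \dfrac{\kappa-2}{2(\kappa-d-1)}&\text{if }\kappa>2d.
 \end{cases}
\]
A direct calculation gives
\begin{equation}\label{eq:gamma}
 \frac12\le\gamma\le1,\qquad
 \gamma\,\frac{\kappa-d-1}{\kappa-2}\le\frac12,\qquad
 \gamma\,\frac{\kappa-d}{\kappa}+\frac{1-\gamma}{\kappa}=\min\Big\{\frac{\kappa-d}{\kappa},\frac12\Big\}.
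\end{equation}
The discharging rule is that $u$ sends $(1-\gamma)/\kappa$ to each of its $T$-neighbors, and a further $\gamma$ to its pivot. Let $s(u,v)$ be the total amount that $u$ sends to $v$. Every vertex of $L$ ends with charge exactly $d$. It remains to show that every vertex of $H$ has expected final charge at least $d$.

\begin{claim}\label{cl:gain}
Let $v\in H$ be such that $Q(v)$ is a clique with at least $2C$ vertices. Let $u\in L(v)$ and $\kappa=\kappa(u)$. Then $\EE s(u,v)\ge1/\kappa$ and
\[
 \PP(\mathcal B_{uv})+\EE s(u,v)\ge\min\Big\{\frac{\kappa-d}{\kappa},\frac12\Big\}\ge\frac Ct.
\]
\end{claim}

\begin{claimproof}
A clique in $N_T(u)$ that contains $v$ lies in $Q(v)$, so it has at most $d-1$ vertices by (L3). Let $i$ be the number of vertices of $N_T(u)$ that precede $v$ in step (1). If $i=d$, then $v$ is the pivot of $u$. If $i>d$, then $v$ is the pivot or $\mathcal B_{uv}$ occurs. Since $i$ is uniform on $\{0,\ldots,\kappa-1\}$, the claim follows from \eqref{eq:gamma}, \eqref{eq:t} and $\kappa\ge k$.
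\end{claimproof}

\begin{claim}\label{cl:X}
Every $x\in X$ has expected final charge at least $d$.
\end{claim}

\begin{claimproof}
Let $L(x)=\{u\}$, $K=Q(x)\setminus X$ and $b=|K|$. For $z\in N_T(u)\setminus Q(x)$, let $j_z$ be the number of vertices of $K$ that precede at least one of $x$ and $z$ in step (1). We show that
\begin{equation}\label{eq:X}
 \rho(J(x))\ge d+\one_{\mathcal B_{ux}}-\sum_{z\in N_T(u)\setminus Q(x)}(d-j_z)^+ .
\end{equation}
If $\mathcal B_{ux}$ occurs, then $J(x)\supseteq K\cup\{u\}$, and $\rho(J(x))=d+1$ by (L3). Suppose that it does not occur. After step (2), at least $d+1$ vertices of $N_T(u)$ precede $u$, and by (L3) one of them, say $z$, lies outside $Q(x)$. As $x$ also precedes $u$, at least $j_z$ vertices of $K$ precede $u$. After step (3) all of these precede $x$. This proves \eqref{eq:X}.

For $0\le j\le b$ we have $\PP(j_z=j)=2(j+1)/((b+1)(b+2))$. Hence
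\[
 \EE(d-j_z)^+=\frac{2C(d+2)}{3(b+1)(b+2)}.
\]
Since $t\ge2d(d+1)\ge16d-24$, Claim~\ref{cl:exceptional} gives $b+1\ge t+3-2d\ge7t/8$. There are at most $2d-2$ choices of $z$, and $(2d-2)(d+2)\le4C\le t$. The sum in \eqref{eq:X} therefore has expectation at most
\[
 \frac{2Ct}{3(7t/8)^2}=\frac{128}{147}\cdot\frac Ct<\frac Ct .
\]
Now apply Claim~\ref{cl:gain}.
\end{claimproof}

For $v\in H\setminus X$, let $h(v)$ be the number of neighbors of $v$ in $H\setminus X$.

\begin{claim}\label{cl:large}
Every $v\in H\setminus X$ with $h(v)\ge2C$ has expected final charge at least $d$.
\end{claim}

\begin{claimproof}
Let $K=Q(v)\setminus X$, so that $|K|=h(v)+1>2C$. By Lemma~\ref{lem:saturated}(iii), we may assume that $K$ is a clique. For each exceptional neighbor $x$ of $v$, we have $Q(x)\setminus X\subseteq K$. Thus $K\cup Q(x)$ is a clique, by Claim~\ref{cl:exceptional} and Lemma~\ref{lem:saturated}(i). All these cliques contain $K$, so their union is a clique. It follows that $Q(v)$ is a clique. By Claim~\ref{cl:simplicial}, $\ell=|L(v)|$ is at least $1$.

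Choose $u\in L(v)$ with $\kappa(u)$ maximum, and let $j$ be the number of vertices of $K$ that precede $v$. By (L3), we have $\rho(J(v))\ge\min\{j,d\}+\one_{\mathcal B_{uv}}$. By Lemma~\ref{lem:saturated}(iii) and Claim~\ref{cl:gain}, the expected final charge of $v$ is at least
\[
 d-\frac{C}{|K|}+\min\Big\{\frac{\kappa(u)-d}{\kappa(u)},\frac12\Big\}+\frac{\ell-1}{\kappa(u)}.
\]
This is at least $d$ if $\kappa(u)\ge2d$. So let $\kappa(u)<2d$. It suffices to prove that
\begin{equation}\label{eq:large}
 \frac{C}{|K|}-\frac Ct\le\frac{\ell-1}{2d}.
\end{equation}

Suppose that $\ell=1$. Since $v$ is not exceptional, $|Q(v)|\ge t$. An exceptional neighbor $x$ of $v$ would satisfy $Q(x)\supseteq Q(v)$, which is impossible. Hence $K=Q(v)$, and \eqref{eq:large} holds.

Suppose that $\ell\ge2$. If $v$ has an exceptional neighbor, then $|K|\ge t+2-2d$ by Claim~\ref{cl:exceptional}. If it has none, then $|K|\ge|N_T(v)|-\ell+1\ge t+4-2d-\ell$ by Claim~\ref{cl:ore}. In both cases $t-|K|\le2d+\ell-4\le2d(\ell-1)$. Consequently,
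\[
 \frac{C}{|K|}-\frac Ct=\frac Ct\cdot\frac{t-|K|}{|K|}\le\frac14\cdot\frac{2d(\ell-1)}{2C}=\frac{\ell-1}{2(d+1)},
\]
and \eqref{eq:large} holds again.
\end{claimproof}

The remaining vertices have few neighbors in $H$ and must rely on their neighbors in $L$. The next claim will bound the charge they receive.

\begin{claim}\label{cl:prob}
Let $u\in L$, $v\in N_T(u)$, $\kappa=\kappa(u)$ and $\gamma=\gamma(u)$. Suppose that $v$ has $c$ neighbors in $N_T(u)$, and put $\theta=c/(\kappa-1)$. Let $\xi$ be the probability that $v$ and a uniformly random $d$-subset of $N_T(u)\setminus\{v\}$ together form a clique. Then $\gamma\xi\le\theta/2$.
\end{claim}

\begin{claimproof}
By \eqref{eq:gamma}, it is enough to show that $\xi\le\theta(\kappa-d-1)/(\kappa-2)$. If $c<d$, then $\xi=0$. If $d\le c\le\kappa-2$, then
\[
 \xi\le\frac{\binom cd}{\binom{\kappa-1}{d}}
 =\theta\,\frac{\binom{c-1}{d-1}}{\binom{\kappa-2}{d-1}}
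 \le\theta\,\frac{\binom{\kappa-3}{d-1}}{\binom{\kappa-2}{d-1}}
 =\theta\,\frac{\kappa-d-1}{\kappa-2}.
\]
Finally, let $c=\kappa-1$, so that $\theta=1$. The set $N_T(u)\setminus\{v\}$ is not a clique, by Claim~\ref{cl:simplicial}. All its vertices are adjacent to both $u$ and $v$, so by Lemma~\ref{lem:saturated}(i) any two of its maximal cliques share at most $d-3$ vertices. Lemma~\ref{lem:sets} gives $\xi\le(\kappa-1-d)/(\kappa-1)$, which suffices.
\end{claimproof}

\begin{claim}\label{cl:small}
Every $v\in H\setminus X$ with $h(v)\le2C-1$ has expected final charge at least $d$.
\end{claim}

\begin{claimproof}
Write $h=h(v)$ and $\ell=|L(v)|$. If $v$ had an exceptional neighbor, then Claim~\ref{cl:exceptional} would give $h\ge t+1-2d\ge2C$. So $v$ has exactly $h$ neighbors in $H$, and $\ell\ge1$ by (L2). In this proof, vertices of $H$ are compared in the ordering of step (1). Let $j$ be the number of neighbors of $v$ in $H$ that precede $v$. They all lie in $J(v)$.

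For $u\in L(v)$, define
\[
 A_u=(N_F(v)\cap H)\setminus N_F(u)\qquad\text{and}\qquad M_u=N_T(u)\setminus Q(v).
\]
The set $N_T(u)\cup N_T(v)$ is contained in $L(v)\cup Q(v)\cup M_u$. It is also contained in $L(v)\cup A_u\cup(N_F(u)\cap H)$. Since $|Q(v)|\le2C$ and $|N_F(u)\cap H|\le2C-1$, Claim~\ref{cl:ore} gives
\begin{equation}\label{eq:am}
 |M_u|\ge t+2-2C-\ell\qquad\text{and}\qquad|A_u|\ge t+3-2C-\ell .
\end{equation}
As $|A_u|\le2C-1$, we get $\ell\ge t+4-4C$. Thus $\ell\ge2d+4$ if $t\ge4C+2d$, and $\ell\ge4$ if $(d,t)=(3,24)$. In both cases $\ell\ge d+1$.

\smallskip\noindent\emph{Reduction to a single edge.}
For $u\in L(v)$, let
\[
 \varphi_u=\begin{cases}
 \min\{j,d\}&\text{if $\mathcal B_{uv}$ does not occur},\\
 d&\text{if $\mathcal B_{uv}$ occurs and no vertex of $A_u$ precedes $v$},\\
 d+1&\text{if $\mathcal B_{uv}$ occurs and some vertex of $A_u$ precedes $v$}.
 \end{cases}
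\]
We show that $\rho(J(v))$ is at least the average $\bar\varphi$ of the $\ell$ numbers $\varphi_u$. If exactly $\ell'$ vertices of $L(v)$ precede $v$, then $\bar\varphi\le j+(d+1)\ell'/\ell\le j+\ell'\le|J(v)|$. Also $\bar\varphi\le d+1$, and $\bar\varphi\le d$ if $J(v)$ is a clique. Hence $\bar\varphi\le\rho(J(v))$.

The final charge of $v$ is therefore at least $d$ plus the average of the random variables
\[
 Y_u=\varphi_u-d+\ell\,s(u,v)\qquad(u\in L(v)).
\]
It suffices to prove that $\EE Y_u\ge0$ for each $u$. Fix $u\in L(v)$, and let $\kappa,\gamma,c,\theta,\xi$ be as in Claim~\ref{cl:prob}. Put $a=|A_u|$ and $m=|M_u|$. Then $\kappa=c+m+1$ and $h\ge a+c$.

\smallskip\noindent\emph{Two estimates.}
Let $i$ be the number of vertices of $N_T(u)$ that precede $v$. Let $\mathcal E$ be the event that $i\ge d+1$, some vertex of $A_u$ precedes $v$, and some vertex of $M_u$ precedes $v$. Then
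\begin{equation}\label{eq:E}
 \PP(\mathcal E)\ge1-\frac{d+1}{\kappa}-\frac1{a+1}-\eta,
\end{equation}
where $\eta$ is the probability that $i\ge d+1$ and no vertex of $M_u$ precedes $v$. We have $\eta\le1/(m+1)$, and $\eta=0$ if $c\le d$.

Let $\mathcal P$ be the event that $v$ is the pivot of $u$ and $i\ge d+1$. The probability that $v$ is the pivot and $i=d$ equals $(1-\xi)/\kappa$. Hence
\[
 \EE Y_u=\frac{\ell(1-\gamma\xi)}{\kappa}+\EE W,\qquad\text{where }W=\varphi_u-d+\gamma\ell\,\one_{\mathcal P}.
\]
Exactly one of the following four cases occurs.
\begin{itemize}
 \item We have $i\le d$. Then $\mathcal E$ fails and $W=-(d-j)^+$.
 \item The event $\mathcal B_{uv}$ occurs. Then $W\ge\one_{\mathcal E}$.
 \item The event $\mathcal P$ occurs. Then $W=\gamma\ell-(d-j)^+$, and $j\ge1$ if $\mathcal E$ occurs.
 \item We have $i\ge d+1$, and $v$ precedes the pivot of $u$. Then $v$ and the $i$ earlier vertices of $N_T(u)$ form a clique. So $\mathcal E$ fails, $j\ge i$, and $W=0$.
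\end{itemize}
Since $\gamma\ell\ge1$, in all cases $W\ge\one_{\mathcal E}-(d-j)^+$. Lemma~\ref{lem:saturated}(iii) yields our first estimate,
\begin{equation}\label{eq:first}
 \EE Y_u\ge\frac{\ell(1-\gamma\xi)}{\kappa}+\PP(\mathcal E)-\frac{C}{a+c+1}.
\end{equation}

If $\ell\ge2d$, then $\gamma\ell\ge d$, and the four cases give $W\ge\one_{\mathcal E}-(d-j)^+\one_{\{i\le d\}}$. Condition on a value $i\le d$. Let $j'$ be the number of neighbors of $v$ among the $i$ earlier vertices of $N_T(u)$. Then $j'$ has expectation $i\theta$, and $(d-j)^+\le d-j'$. Therefore
\[
 \EE\big[(d-j)^+\one_{\{i\le d\}}\big]\le\frac1\kappa\sum_{i=0}^{d}(d-i\theta)=\frac{2C}{\kappa}\Big(1-\frac\theta2\Big).
\]
Together with Claim~\ref{cl:prob}, this yields our second estimate,
\begin{equation}\label{eq:second}
 \kappa\,\EE Y_u\ge(\ell-2C)\Big(1-\frac\theta2\Big)+\kappa\,\PP(\mathcal E)\qquad\text{if }\ell\ge2d.
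\end{equation}
In particular, $\EE Y_u\ge0$ when $\ell\ge2C$. Assume from now on that $\ell\le2C-1$.

\smallskip\noindent\emph{The case $t\ge4C+2d$.}
Here $\ell\ge2d$. Put $\delta=2C-\ell>0$ and $n=\delta+2d+3$. By \eqref{eq:am}, each of $m+1$, $a+1$ and $\kappa$ is at least $n$. Now \eqref{eq:E} gives
\[
 \kappa\,\PP(\mathcal E)\ge\kappa\Big(1-\frac2n\Big)-d-1\ge n-d-3>\delta .
\]
Hence $\EE Y_u>0$ by \eqref{eq:second}.

\smallskip\noindent\emph{The case $(d,t)=(3,24)$.}
Here $C=6$, $\kappa\le11$ and $4\le\ell\le11$. By \eqref{eq:am}, $m\ge14-\ell$ and $a\ge15-\ell$. From \eqref{eq:E} and \eqref{eq:first} we obtain
\[
 \EE Y_u\ge1+\frac{\ell(1-\gamma\xi)-4}{\kappa}-\eta-\frac1{a+1}-\frac6{a+c+1}.
\]
If $c\le2$, then $\xi=\eta=0$, and so
\[
 \EE Y_u\ge\frac{\ell+7}{11}-\frac7{16-\ell}>0,
\]
because $(\ell+7)(16-\ell)\ge90$ for $4\le\ell\le11$.

If $c\ge3$, then $m\le7$, and hence $\ell\ge7$. Since $m\ge3$, we have $\theta=1-m/(\kappa-1)\le0.7$. Claim~\ref{cl:prob} gives $\ell(1-\gamma\xi)\ge0.65\,\ell>4$. Thus
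\[
 \EE Y_u\ge1+\frac{0.65\,\ell-4}{11}-\frac1{15-\ell}-\frac1{16-\ell}-\frac6{19-\ell}.
\]
The right-hand side is concave on $[7,11]$. It exceeds $0.31$ at $\ell=7$ and $0.08$ at $\ell=11$, so it is positive on the whole interval.
\end{claimproof}

By Claims \ref{cl:X}, \ref{cl:large} and \ref{cl:small}, every vertex of $R$ has expected final charge at least $d$. Discharging preserves the total charge, so some ordering of $R$ satisfies $\sum_{v\in R}\rho(J(v))\ge d|R|$. This contradicts Lemma~\ref{lem:saturated}(ii), and Theorem~\ref{thm:suff} is proved.\qed

\section{Remarks}\label{sec:remarks}

The graphs of Proposition~\ref{prop:example} are not even rigid. So wherever we have determined $f(d,k)$, rigidity and global rigidity have the same threshold. The construction also explains its value. A vertex of degree $k$ imposes at most $k-d$ constraints on its $k$ neighbors, while a large clique has $\binom{d+1}{2}$ degrees of freedom.

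For $k$ above roughly $4d/3$, Theorem~\ref{thm:threshold} determines $f(d,k)$ only up to a factor of $2(d+2)/(d+1)$. The reason is that Lemma~\ref{lem:saturated}(iii) requires $d(d+1)$ neighbors. To guarantee this at one end of every edge, the degree sums must be about $2d(d+1)$. We do not know whether the lower bound is always the truth.

\begin{problem}
Is $f(d,k)=\max\{t(d,k),\,d(d+1)\}$ for all $d\ge3$ and $d+1\le k<d(d+1)$?
\end{problem}

Since $t(d,2d)=d(d+1)$, the case $k=2d$ would extend the second half of Theorem~\ref{thm:plane} to all dimensions. The smallest case left open by our results is $d=3$ and $k=5$, where they give $15\le f(3,5)\le24$.

\end{document}
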